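\documentclass[11pt]{article}
\usepackage{amsmath,fullpage,amssymb,amsthm,hyperref}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\def\Z{\mathbb Z}
\DeclareMathOperator\Peak{Peak}

\title{Peak sets on cyclic words and Venn diagrams with polar symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We show that for every prime $n$ there is a Venn diagram of $n$ convex curves with both rotational and polar symmetry, that is, one that is invariant under the maps $z\mapsto e^{2\pi i/n}z$ and $z\mapsto 1/z$. Diagrams with these two symmetries were known only for $n\le7$, and the case $n=11$ is an open problem in the survey of Ruskey and Weston. The proof sorts binary words by their cyclic peak set, and assembles the resulting products of paths into a plane graph by removing one or two peaks at a time. We also obtain a refinement in which the diagram has $2^n-O(1.8^n)$ simple crossings, the largest possible number being $2^n-2$.
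\end{abstract}

\section{Introduction}

The search for Venn diagrams with many symmetries has gone on for more than sixty years. An {\em $n$-Venn diagram} is a family of $n$ simple closed curves in the plane, with finitely many intersection points, such that for each subfamily, the set of points inside the curves of the subfamily and outside all the others is nonempty and connected. It is {\em symmetric} if a rotation by $2\pi/n$ permutes its curves cyclically, and {\em simple} if no point lies on three curves. Henderson~\cite{Hen} observed that a symmetric diagram can exist only if $n$ is prime (see~\cite{WW} for a complete proof). After Gr\"unbaum's diagram of five ellipses~\cite{Gru} and Hamburger's example with eleven curves~\cite{Ham}, Griggs, Killian and Savage~\cite{GKS} gave a construction for all primes. Their diagrams have far fewer than the $2^n-2$ intersection points of a simple diagram, and Killian, Ruskey, Savage and Weston~\cite{KRSW} modified them so as to reach asymptotically at least half of this number. Simple symmetric diagrams have been found by computer for $n=11,13$ by Mamakani and Ruskey~\cite{MR1,MR2}, and recently for $n=17,19,23$ by Dzoba~\cite{Dzo}.

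Much less is known about a second symmetry. Think of a symmetric diagram as drawn on a sphere, rotating about the axis through the poles. The diagram has {\em polar symmetry} if it is also invariant under a half-turn about an axis through the equator, so that it is unchanged when turned inside out. In the coordinate of the Riemann sphere, the two symmetries are
$$z\mapsto e^{2\pi i/n}z\qquad\text{and}\qquad z\mapsto 1/z.$$
The classical diagrams with $2$, $3$ and $5$ curves can be drawn in this way, and Edwards~\cite{Edw} found examples with $7$ curves. Finding one with $11$ curves, simple or not, is listed as an open problem by Ruskey and Weston~\cite{RW}. Mamakani and Ruskey~\cite{MR1} proved that for $n>7$ there is none in the class of diagrams that they searched. As far as we know, no example has been given for any $n>7$.

Our main result is that symmetric Venn diagrams with polar symmetry exist for every prime $n$, and that their curves can be taken to be convex. By Henderson's theorem, this determines all $n$ for which such diagrams exist. Our diagrams are not simple. However, they can be chosen with $2^n-O(1.8^n)$ simple crossings, which improves the proportion $1/2$ in~\cite{KRSW} to $1-O(0.9^n)$.

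The starting point comes from the work of Barnabei, Bonetti, Elizalde and Silimbani~\cite{BBES} on $321$-avoiding involutions. They record a descent set as the peak set of a lattice path, and match the paths having a given peak set with the partitions having a given hook decomposition, whose hooks are placed one around the other by independent choices. On a cycle, these independent choices turn each set of words with a given peak set into a product of paths. The same sets are the classes of the {\em block code} in~\cite{GKS}. From that paper we also take the idea of merging two adjacent blocks, and of hanging a new part of a plane graph from an old one by its two ends. What is new here is the way in which the products are cut. A half-turn has only two fixed points, whereas exponentially many peak sets are fixed by it. All of these must be split, and the two parts must be placed far from each other.

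In Section~\ref{sec:words} we give some background on peak sets and plane graphs, and we reduce the problem to the construction of a single graph. In Section~\ref{sec:main} we state and prove the main result. Section~\ref{sec:simple} contains the refinement about simple crossings. Finally, in Section~\ref{sec:remarks} we explain why symmetric chain decompositions, which are the basis of~\cite{GKS,KRSW}, cannot be used here in general, and why a mirror symmetry cannot be added.

\section{Words and plane graphs}\label{sec:words}

For $n=2$, the circles of radius $\sqrt2$ centered at $1$ and $-1$ have both symmetries. In the rest of the paper, $n$ is an odd prime unless we say otherwise.

\subsection{Peak sets}

A {\em word} is a string $w=w_1\dots w_n\in\{0,1\}^n$, with positions taken modulo $n$. Its {\em weight} is its number of $1$s. We say that $w'$ {\em covers} $w$ if it is obtained from $w$ by changing one $0$ into a $1$. Reading $0$ as a north step and $1$ as an east step, we call $i\in\Z_n$ a {\em peak} of $w$ if $w_iw_{i+1}=01$, and we write $\Peak(w)$ for the set of peaks.

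By a {\em peak set} we mean a nonempty set $S\subseteq\Z_n$ with no two consecutive elements. Cutting the cycle of positions after each element of $S$ produces $|S|$ intervals of length at least $2$, the {\em blocks} of $S$. The cyclic list of their lengths is the {\em type} of $S$. A block is {\em odd} or {\em even} according to its length. Note that the number of odd blocks is odd. Let $W(S)=\{w:\Peak(w)=S\}$. The following is the cyclic form of the product decomposition in~\cite[Lemma~3.5 and Section~4.2]{BBES}.

\begin{lemma}\label{lem:product}
A word belongs to $W(S)$ if and only if its restriction to each block $B$ of $S$ has the form $1^a0^{|B|-a}$ with $1\le a\le|B|-1$.
\end{lemma}

\begin{proof}
Every element of $S$ is a peak exactly when every block starts with $1$ and ends with $0$. There are no further peaks exactly when the letters weakly decrease along each block.
\end{proof}

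We call $a$ the {\em height} of $B$. Fixing the heights of all the blocks other than $B$, we get $|B|-1$ words, each one covered by the next. We call this path a {\em line along $B$}.

Let
$$\rho(w)=w_nw_1\dots w_{n-1},\qquad \theta(w)=\overline{w_n}\dots\overline{w_2}\,\overline{w_1},$$
where the bar exchanges $0$ and $1$. These maps generate a dihedral group $\Gamma$ of order $2n$. We call the elements $\rho^j\theta$ {\em flips}. The group $\Gamma$ acts freely on the non-constant words, because $n$ is prime and flips change the weight from $k$ to $n-k\neq k$. A flip reflects the cycle of positions. It reverses the covering relation, sends peaks to peaks, and sends a block $B$ of height $a$ to a block of height $|B|-a$.

No peak set is fixed by a nontrivial rotation, so each one is fixed by at most one flip. If there is such a flip, we say that $S$ is {\em symmetric}. In this case the flip fixes exactly one position, and we call the block containing it the {\em central} block of $S$. Equivalently, a block is central if it is odd and the lengths of the other blocks, read in order starting after it, form a palindrome. All peak sets with one or two elements are symmetric.

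\subsection{Bipolar graphs}

A {\em bipolar graph} is a plane graph whose vertices are distinct words, in which each edge is directed from a word to a word that covers it, and which has a unique source and a unique sink, both on the outer face. A single vertex is allowed.

These graphs are planar $st$-graphs, and we use the following standard facts about them~\cite[Section~4.2]{DETT}. The outer face is bounded by two directed paths from the source to the sink, the {\em left} and {\em right boundaries}. Each bounded face has a left side and a right side, which are directed paths having their ends, and nothing else, in common. Lastly, there is no cycle in the relation on bounded faces in which the face to the left of an edge precedes the face to its right.

\begin{lemma}\label{lem:sweep}
In a bipolar graph with $N$ bounded faces, there are directed paths $\pi_0,\dots,\pi_N$ from the source to the sink such that $\pi_0$ is the left boundary, each $\pi_{j+1}$ is obtained from $\pi_j$ by replacing the left side of a face with its right side, and the set $\{j:w\in\pi_j\}$ is a nonempty interval for each vertex $w$.
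\end{lemma}

\begin{proof}
Given $\pi_j$ with $j<N$, choose a bounded face to the right of $\pi_j$ that is not preceded by another such face. Its left side is contained in $\pi_j$, and we replace it to get $\pi_{j+1}$. Every vertex is on the left boundary or on the right side of a bounded face, so it lies on some $\pi_j$. The paths move to the right, so a vertex that has been left behind is never visited again.
\end{proof}

We will build bipolar graphs with two operations.

\medskip\noindent{\em Stacking.} Let $K_1,\dots,K_m$ be disjoint bipolar graphs such that the source and the sink of $K_{j+1}$ cover the source and the sink of $K_j$, respectively. Draw them side by side, and join consecutive sources as well as consecutive sinks (by a single edge if both graphs are single vertices). The result is bipolar. One of its boundaries follows a boundary of $K_1$ and then the sinks, and the other one follows the sources and then a boundary of $K_m$.

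\medskip\noindent{\em Attaching.} A directed path in a bipolar graph $H$ is {\em free} on a given side if no edge meets its interior vertices from that side. Suppose that a path from $u$ to $v$ is free on one side, so that it runs along a face. Let $K$ be a bipolar graph disjoint from $H$ whose source covers $u$ and whose sink is covered by $v$. Draw $K$ in that face, close to the path, and add the edges at $u$ and $v$. The result is bipolar, and the path is still free on that side. In particular, several graphs can be attached on the same side along nested subpaths, by taking the longest subpaths first.

\subsection{From graphs to curves}

Let $M$ be the path with vertices $1^t0^{n-t}$ for $0\le t\le n$. We call a bipolar graph {\em fundamental} if its left boundary is $M$, and its other vertices consist of exactly one word from each $\Gamma$-orbit of words with at least two peaks. The next lemma adapts to our group the passage from plane graphs to convex diagrams due to Bultena, Gr\"unbaum and Ruskey~\cite{BGR}; see also the crossing sequences in~\cite{MR1}.

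\begin{lemma}\label{lem:curves}
If there is a fundamental graph with $N$ bounded faces, then there is a symmetric Venn diagram of $n$ convex curves that has polar symmetry and $n(2N+1)$ intersection points. If $k_P$ denotes the number of curves through the intersection point $P$, then
\begin{equation}\label{eq:euler}\sum_P(k_P-1)=2^n-2.\end{equation}
\end{lemma}

\begin{proof}
Let $V$ be the vertex set of the graph, and let $\pi_0=M,\pi_1,\dots,\pi_N$ be given by Lemma~\ref{lem:sweep}. Since $\theta M=M$ and $\theta\rho=\rho^{-1}\theta$, this sequence extends to all $j\in\Z$ so that
$$\pi_{-j}=\theta\pi_j,\qquad \pi_{j+2N+1}=\rho\pi_j.$$
We take the indices modulo $T=n(2N+1)$. The non-constant words in $M$ represent the rotation orbits of the words with one peak. Hence $V\cap\theta V=M$, and each non-constant word lies in exactly one of the $n$ rotations of $V\cup\theta V$. It follows that each non-constant word lies on $\pi_j$ for a nonempty proper cyclic interval of indices $j$. It also follows that $\pi_N$ and $\pi_{N+1}$ share only their ends. Thus, for every $j$ there are $p<q$ such that $\pi_j$ and $\pi_{j+1}$ differ precisely in their words of weights $p,\dots,q-1$.

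For $i\in\Z_n$, let $f_i(j)$ be the least weight of a word $w\in\pi_j$ with $w_i=1$. With $p$ and $q$ as above, the set $D=\{i:p\le f_i(j)\le q\}$ does not change if we replace $j$ with $j+1$, and $f_i(j)=f_i(j+1)$ for $i\notin D$. Define
$$f_i(j+\tfrac12)=\begin{cases}(p+q)/2&\text{if }i\in D,\\ f_i(j)&\text{otherwise.}\end{cases}$$
Fix a smooth increasing bijection $\eta:[0,1]\to[0,1]$ with $\eta(1-u)=1-\eta(u)$, all of whose derivatives vanish at the ends. Extend $f_i$ to a smooth function on $\mathbb R/T\Z$ by letting
$$f_i(t+\tfrac u2)=(1-\eta(u))f_i(t)+\eta(u)f_i(t+\tfrac12)\qquad\text{for }t\in\tfrac12\Z,\ 0\le u\le1.$$
Then $f_{i+1}(t+2N+1)=f_i(t)$ and $f_{1-i}(-t)=n+1-f_i(t)$.

For $|t-j|<\frac12$, the numbers $f_i(t)$ are distinct and in the same order as the numbers $f_i(j)$. At $t=j+\frac12$, the $q-p+1$ graphs indexed by $D$ meet in one point, and there is no other coincidence. So there are $T$ intersection points. At each one, $q-p$ words leave the sequence of paths, and this proves~\eqref{eq:euler}. Moreover, if a non-constant word $w$ lies exactly on $\pi_a,\dots,\pi_b$, then the set
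$$\Big\{(t,y):\max_{w_i=1}f_i(t)<y<\min_{w_i=0}f_i(t)\Big\}$$
has a nonempty section at $t$ if and only if $a-\frac12<t<b+\frac12$. This set is therefore nonempty and connected. So are the set above all the graphs and the set below all of them.

Now map the cylinder to $\mathbb C\setminus\{0\}$, sending $(t,y)$ to the point with modulus $e^{\varepsilon((n+1)/2-y)}$ and argument $2\pi t/T$, where $\varepsilon>0$. The graph of $f_i$ becomes a simple closed curve $C_i$, whose interior is given by $y>f_i(t)$ together with the origin. These curves form a Venn diagram. The rotation by $2\pi/n$ sends $C_i$ to $C_{i+1}$, and $z\mapsto1/z$ sends $C_i$ to $C_{1-i}$. Finally, the curvature of a curve $r=e^{g(\phi)}$ in polar coordinates has the sign of $1+g'^2-g''$, so the curves are convex when $\varepsilon$ is small.
\end{proof}

\section{Venn diagrams with polar symmetry}\label{sec:main}

We can now state our main result.

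\begin{theorem}\label{thm:main}
For every prime $n$, there is a Venn diagram of $n$ convex curves in $\mathbb C$ whose curves are permuted cyclically by $z\mapsto e^{2\pi i/n}z$ and are also permuted by $z\mapsto1/z$.
\end{theorem}

By Lemma~\ref{lem:curves}, it is enough to construct a fundamental graph. We do this in three steps. First we decide which peak to remove from each peak set. Then we cut the sets $W(S)$ into pieces, each of which can hang from a line of words with fewer peaks. Lastly we draw the pieces.

\subsection{Removing a peak}

A line along a central block can be fixed by a flip, in which case no fundamental graph contains it. The following definitions are designed to avoid such lines.

Let $|S|\ge2$. If $S$ has only one odd block, its {\em eligible} blocks are the even ones. Otherwise, all of its blocks are eligible. A block is {\em active} if it is eligible, it is strictly longer than every other eligible block, and it is not central. Thus $S$ has at most one active block, and if $|S|=2$ this is the even block. An {\em active line} is a line along an active block. Distinct active lines are disjoint.

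For $|S|\ge3$, we say that $s\in S$ is {\em removable} if the two blocks that meet at $s$ are eligible, one of them has maximum length among the eligible blocks, and their union is the active block of $S\setminus\{s\}$. We call $S$ {\em exceptional} if its type is
$$(x^k,L)=(\underbrace{x,\dots,x}_k,L)\qquad\text{with $x$ and $k$ odd, $k\ge3$ and $L>x$.}$$
In this case $L$ is even, the block of length $L$ is active, and the middle block of length $x$ is central. All these notions are invariant under $\Gamma$.

\begin{lemma}\label{lem:removable}
If $|S|\ge3$ and $S$ is not exceptional, then $S$ has a removable peak.
\end{lemma}

\begin{proof}
Suppose first that $S$ has one odd block. A longest even block has an even neighbor, since $|S|\ge3$. Their union is even and longer than all the other even blocks, so it is active after the peak between them is removed.

Suppose now that $S$ has at least three odd blocks. Let $B$ be a longest block, and let $q_1,\dots,q_k$ be the lengths of the other blocks in order, where $k\ge2$. The union of $B$ with either neighbor is longer than all the remaining blocks. It is also eligible, because if it is odd, then the merge has not changed the number of odd blocks. So one of the two ends of $B$ is removable unless both unions are central. In that case, $(q_1,\dots,q_{k-1})$ and $(q_2,\dots,q_k)$ are palindromes with even sums, and so
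$$q_i=q_{k-i}=q_{i+2}\qquad\text{for }1\le i\le k-2.$$

If $k$ is even, the middle terms $q_{k/2}$ and $q_{k/2+1}$ of the two palindromes are even. Then all the $q_i$ are even, contradicting our assumption. If $k$ is odd, the two middle terms of the first palindrome are equal. Then all the $q_i$ have a common value $x$, which must be odd. The length $|B|=n-kx$ is even and at least $x$, so $S$ is exceptional.
\end{proof}

\subsection{Pieces}

Next we partition the words with at least two peaks into {\em pieces}, and we assign to each piece a line, called its {\em parent}. The piece is then a {\em child} of this line.

If $S$ is exceptional, a piece of $W(S)$ is obtained by fixing all the heights except those of the active block and its two neighbors. Its parent is the line along the union of these three blocks, with the other heights unchanged. We call these pieces {\em exceptional}.

Suppose that $S$ is not exceptional and $|S|\ge2$. If $S$ is not symmetric, we call $W(S)$ a {\em class}. If $S$ is symmetric, we split $W(S)$ into a {\em low} class and a {\em high} class, according to whether the height of the central block is less or more than half of its length. The flip that fixes $S$ exchanges these two, so $\Gamma$ acts freely on classes. In each orbit of classes, choose a representative that is not high, and choose one of its peaks $s$ as follows.
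\begin{itemize}
\item If $|S|=2$, let $s$ be the peak immediately before the odd block.
\item If $|S|\ge3$, let $s$ be a removable peak that is not immediately after a central block. There is one by Lemma~\ref{lem:removable}, because if the peak after the central block is removable, then so is its mirror image, the peak before it.
\end{itemize}
Use the action of $\Gamma$ to transfer the choice to the other classes in the orbit.

Consider a class with chosen peak $s$, and let $c$ and $d$ be the lengths of the blocks before and after $s$. A piece of this class is obtained by fixing the heights of all the other blocks. Its parent is the line of $W(S\setminus\{s\})$ along the union of the two blocks, with the other heights unchanged. On this union, the words in the piece and in its parent are, respectively,
$$1^a0^{c-a}1^b0^{d-b}\quad(a_0\le a\le c-1,\ 1\le b\le b_0)\qquad\text{and}\qquad 1^t0^{c+d-t}\quad(1\le t\le c+d-1).$$
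There are three kinds of pieces:
\begin{center}
\begin{tabular}{llll}
{\em full}:& $a_0=1$,& $b_0=d-1$,& if neither block is central;\\
{\em lower}:& $a_0=1$,& $b_0=(d-1)/2$,& if the second block is central;\\
{\em upper}:& $a_0=(c+1)/2$,& $b_0=d-1$,& if the first block is central.
\end{tabular}
\end{center}
The smallest word of the piece covers the word of the parent with $t=a_0$, and the largest word is covered by the one with $t=c+b_0$. We call the part of the parent between these two words the {\em span} of the piece.

\begin{lemma}\label{lem:pieces}
The pieces have the following properties.
\begin{enumerate}
\item[(a)] The group $\Gamma$ permutes the pieces, and its action commutes with taking parents. The parent of a piece with at least three peaks is an active line.
\item[(b)] If $S$ has an active block, then it is one of the blocks that are merged in each piece of $W(S)$, and each such piece is a union of active lines.
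\item[(c)] An active line along a block $A$ has at most one lower child, one upper child and one exceptional child. In the upper child, $d$ is the length of the block before $A$.
\item[(d)] An active line with an exceptional child also has a lower child and an upper child, and these two contain no active lines.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) holds by construction. For an exceptional piece, note that the parent has type $(x^{k-2},L+2x)$ and that its long block is even.

Part (b) is clear for exceptional sets and for $|S|=2$. In the other cases, the active block is the only longest eligible block, so it is adjacent to every removable peak. It is not central, so its height is not restricted in a class.

For (c), observe that the two neighbors of a central block have the same length. Hence in a lower child, $c$ is the length of the block after $A$, and in an upper child, $d$ is the length of the block before $A$. In an exceptional child, $x$ is the length of both of these blocks. In each case the line determines the child.

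For (d), let the line have type $(x^{k-2},L+2x)$. Splitting its long block into lengths $x,L+x$, or into lengths $L+x,x$, gives a peak set of type $(x^{k-1},L+x)$. All of its blocks are odd, and the unique longest one is central, so it is not exceptional and has no active block. Its removable peaks are the two ends of the central block. Therefore its low class uses the peak before this block and its high class uses the peak after it. This gives the two children.
\end{proof}

\subsection{Drawing the pieces}

A piece that is not exceptional is a product of two paths. We draw it by stacking its active lines if it has any, and by stacking its paths with constant $a$ otherwise. In this drawing, each active line is free on both sides.

Say that an active line is {\em ready} in a bipolar graph if it is a path of the graph, it is free on one side, and the span of its upper child, if there is one, is free on the other side.

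\begin{lemma}\label{lem:extend}
Let $\ell$ be an active line that is ready in a bipolar graph $H$, and suppose that $H$ is disjoint from the children of $\ell$. Then the words in these children can be added to $H$, with new edges that meet $H$ only on $\ell$, so that the resulting graph is bipolar and all the active lines in the children are ready.
\end{lemma}

\begin{proof}
On the side where all of $\ell$ is free, attach first the full children and then the lower child, if there is one, along their spans. If $\ell$ has no exceptional child, we finish by attaching the upper child, if there is one, on the other side.

Suppose that $\ell$ has an exceptional child $X$, of type $(x^k,L)$. Let $Y$ and $Z$ be the lower and upper children given by Lemma~\ref{lem:pieces}(d). We have already attached $Y$, and we will attach $X$ and $Z$ together, as shown in Figure~\ref{fig:exceptional}. Write $(a,b,c)$ for the word that agrees with $\ell$ outside its active block and reads
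$$1^a0^{x-a}\,1^b0^{L-b}\,1^c0^{x-c}$$
on it. Let $g=(L-x+1)/2$, so that $1\le g\le L-1$. Then
\begin{align*}
X&=\{(a,b,c):1\le a\le x-1,\ 1\le b\le L-1,\ 1\le c\le x-1\},\\
Z&=\{(x,b,c):g\le b\le L-1,\ 1\le c\le x-1\}.
\end{align*}
The source of $Y$ is $(1,1,0)$, and the last word of $\ell$ is $(x,L,x-1)$.

To draw $X$, first stack its active lines in order of $a$ for each fixed $c$, and then stack the resulting graphs in order of $c$. Reflecting the graph with $c=1$ if necessary, we may assume that one boundary of $X$ is the path
$$(1,1,1)\to\dots\to(x-1,1,1)\to\dots\to(x-1,L-1,1)\to\dots\to(x-1,L-1,x-1).$$
Draw $Z$ next to this boundary, and add the edges
$$(x-1,g,1)\to(x,g,1)\qquad\text{and}\qquad(x-1,L-1,x-1)\to(x,L-1,x-1),$$
which end at the source and at the sink of $Z$. We obtain a bipolar graph on $X\cup Z$ with source $(1,1,1)$ and sink $(x,L-1,x-1)$. Its source covers the source of $Y$, and its sink is covered by the last word of $\ell$.

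Consider the path that follows the boundary of $Y$ facing away from $\ell$, takes the edge from the sink of $Y$ to $\ell$, and continues along $\ell$ to its end. This path is free on the side facing away from $Y$, so we can attach $X\cup Z$ along it.

It remains to check the active lines of $X$. They are all free on both sides, except possibly for $\ell'=\{(x-1,b,1):1\le b\le L-1\}$, which has one additional edge at $b=g$. Thus $\ell'$ is free on one side, and its part with $b\ge g$ is free on the other. By Lemma~\ref{lem:pieces}(c), an upper child of $\ell'$ splits the active block into lengths $L-x$ and $x$. Its span therefore starts at height $(L-x+1)/2=g$, and $\ell'$ is ready.
\end{proof}

\begin{figure}[htb]
\begin{center}
\begin{tikzpicture}[scale=0.75]
\draw[very thick] (0,0)--(0,6.2);
\node[left] at (0,3) {$\ell$};
\draw[fill=blue!20] (1.4,0.6) to[bend left=40] (1.4,3.2) to[bend left=40] (1.4,0.6);
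\draw[fill=yellow!60] (3.2,1.2) to[bend left=50] (3.2,4.6) -- cycle;
\draw[fill=green!30] (4.8,2.9) to[bend left=40] (4.8,5.4) to[bend left=40] (4.8,2.9);
\node at (1.4,1.9) {$Y$};
\node at (2.85,2.9) {$X$};
\node at (4.8,4.15) {$Z$};
\draw (0,0)--(1.4,0.6)--(3.2,1.2);
\draw (1.4,3.2)--(0,3.9);
\draw (3.2,2.3)--(4.8,2.9);
\draw (3.2,4.6)--(4.8,5.4)--(0,6.2);
\foreach \a/\b in {0/0,0/3.9,0/6.2,1.4/0.6,1.4/3.2,3.2/1.2,3.2/2.3,3.2/4.6,4.8/2.9,4.8/5.4}
  {\fill (\a,\b) circle (2pt);}
\end{tikzpicture}
\end{center}
\caption{A line $\ell$ with its exceptional child $X$, lower child $Y$ and upper child $Z$.}\label{fig:exceptional}
\end{figure}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\ell_0=W(\{0\})$ be the line formed by the non-constant words of $M$. It has one lower child for each even $c$ with $2\le c\le n-3$. These children form a system of representatives for the $\Gamma$-orbits of pieces with two peaks, and $\Gamma$ acts freely on such pieces, since each of them is a whole class. Their spans all start at $10^{n-1}$, so they are nested, and we can attach all these children on the right side of $M$. Their active lines are ready.

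Now apply Lemma~\ref{lem:extend} to each active line in the graph, including those that are added along the way. No word is added twice, because each piece has only one parent. Treating one line does not affect the readiness of the others, because active lines are disjoint. The process ends with a bipolar graph $H$ whose left boundary is still $M$.

Let $w$ be a word with at least two peaks. Starting from its piece, pass repeatedly to the piece that contains the parent line. By parts (a) and (b) of Lemma~\ref{lem:pieces}, this leads to a piece $K(w)$ with two peaks, and $K(\gamma w)=\gamma K(w)$ for all $\gamma\in\Gamma$. The word $\gamma w$ is a vertex of $H$ if and only if $\gamma K(w)$ is a lower child of $\ell_0$, which happens for exactly one $\gamma$. Hence $H$ is fundamental, and the theorem follows from Lemma~\ref{lem:curves}.
\end{proof}

Figure~\ref{fig:seven} shows the graph $H$ for $n=7$. For $n=11$, the classes fall into $14$ orbits, whose types are listed below. Central blocks are underlined, and the bar marks a valid choice of peak.
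$$\begin{array}{l|ccccccc}
\text{type}&2|\underline9&4|\underline7&6|\underline5&8|\underline3&2|2,\underline7&2|4,5&2|6,3\\
\text{size}&4&9&10&7&3&12&10\\ \hline
\text{type}&4|4,\underline3&3|\underline5,3&2|2,2,\underline5&2,2|4,3&2|4,2,\underline3&3|\underline3,3,2&2|2,2,2,\underline3\\
\text{size}&9&8&2&6&3&4&1
\end{array}$$
The sizes add up to $88$, in agreement with $2^{11}=2+11\cdot10+22\cdot88$. The first exceptional type is $(3,3,3,4)$, for $n=13$.

\begin{figure}[htb]
\begin{center}
\begin{tikzpicture}[yscale=0.85,every node/.style={font=\small,inner sep=2pt}]
\node (m0) at (0,0) {$0000000$};
\node (m1) at (0,1) {$1000000$};
\node (m2) at (0,2) {$1100000$};
\node (m3) at (0,3) {$1110000$};
\node (m4) at (0,4) {$1111000$};
\node (m5) at (0,5) {$1111100$};
\node (m6) at (0,6) {$1111110$};
\node (m7) at (0,7) {$1111111$};
\node (a2) at (2.5,2) {$10\,10000$};
\node (a3) at (2.5,3) {$10\,11000$};
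\node (b2) at (5.5,2) {$1000\,100$};
\node (b3) at (5.5,3) {$1100\,100$};
\node (b4) at (5.5,4) {$1110\,100$};
\node (c3) at (8,3) {$10\,10\,100$};
\draw[very thick] (m0)--(m1)--(m2)--(m3)--(m4)--(m5)--(m6)--(m7);
\draw (m1)--(a2)--(a3)--(m4);
\draw (m1)--(b2)--(b3)--(b4)--(m5);
\draw (b2)--(c3)--(b4);
\end{tikzpicture}
\end{center}
\caption{A fundamental graph for $n=7$. Along the paths $\pi_0,\dots,\pi_3$, the positions change in the orders $1234567$, $1342567$, $1523467$ and $1532467$.}\label{fig:seven}
\end{figure}

\section{Simple crossings}\label{sec:simple}

A {\em simple crossing} is a point that lies on exactly two curves, which cross there. In the diagrams of Lemma~\ref{lem:curves}, these are all the points $P$ with $k_P=2$, and by~\eqref{eq:euler} there are at most $2^n-2$ of them. In this section we prove the following refinement of Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:simple}
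The diagrams in Theorem~\ref{thm:main} can be chosen to have $2^n-O(1.8^n)$ simple crossings and $O(1.8^n)$ other intersection points.
\end{theorem}

The pieces in Section~\ref{sec:main} were made small so that symmetric peak sets could be split. Most peak sets play no role in this, and for them we can use much larger products of paths.

\subsection{Products of paths}

A {\em grid} is a subset of some $W(S)$, with $|S|\ge2$, obtained by fixing the heights of some of the blocks. By Lemma~\ref{lem:product}, it is a product of paths. The proof of the next lemma is a variation on the doubling used in Venn's own inductive construction (see~\cite{RW}).

\begin{lemma}\label{lem:grid}
Every grid $X$ is the vertex set of a bipolar graph with at least $2|X|-n^2$ edges.
\end{lemma}

\begin{proof}
We discard factors with one element. Consider first a {\em prism} $\{0,1\}\times Y$, where $Y$ is a product of one or more paths. We claim that it carries a bipolar graph whose bounded faces are quadrilaterals, and whose outer face is bounded by $\{0\}\times R$, $\{1\}\times R$ and the two edges joining their ends, for some directed path $R$ from the minimum to the maximum of $Y$.

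If $Y$ is a path, take the ladder. Otherwise, write $Y=\{1,\dots,m\}\times Y'$, and let $R'$ be the path given for $Y'$ by induction. List the elements of $\{0,1\}\times\{1,\dots,m\}$ in the order
$$v_1,\dots,v_{2m}\ =\ (0,m),\dots,(0,1),(1,1),\dots,(1,m).$$
Draw the columns $\{v_j\}\times R'$ side by side, and join the corresponding vertices of consecutive columns. Above them, join the tops of the columns $(0,a)$ and $(1,a)$ by nested edges, for $2\le a\le m$. Finally, for $1\le j\le m$, replace the ladder between the columns $v_{2j-1}$ and $v_{2j}$ with the graph on the prism $\{v_{2j-1},v_{2j}\}\times Y'$ given by induction.

Every vertex now appears once, and the faces are as claimed. The sources of the smaller prisms are in the bottom row, where every vertex except the one in column $(0,1)$ has an incoming edge. Their sinks are in the top row, where every vertex except the one in column $(1,m)$ has an outgoing edge. This proves the claim.

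If the prism has $v$ vertices and $R$ has $r$ edges, Euler's formula shows that the graph has $2v-r-3\ge2v-n$ edges. The same count holds when $Y$ is a point and the prism is a single edge.

Now write $X=\{1,\dots,m\}\times Y$. Group its layers into $\lfloor m/2\rfloor$ consecutive prisms, and if $m$ is odd, draw the last layer recursively. Place these parts side by side. Where a part ends with layer $a$ and the next one starts with layer $a+1$, join the minima of these two layers, and also their maxima. The result is bipolar. Altogether we have used at most $n/2$ prisms and at most one additional vertex, so there are at least $2|X|-n^2/2-2\ge2|X|-n^2$ edges.
\end{proof}

\subsection{Special peak sets}

Say that $S'$ is a {\em parent} of $S$ if it is the peak set of the parent of some piece of $W(S)$. A peak set that is not symmetric has exactly one parent. Call a peak set {\em special} if it is symmetric, or if it is obtained from a symmetric one by taking parents repeatedly. By Lemma~\ref{lem:pieces}(a,b) and induction, if $S'$ is an iterated parent of $S$ and $|S'|\ge2$, then all the peaks in $S\setminus S'$ lie strictly inside the active block of $S'$.

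Let $\varphi=(1+\sqrt5)/2$.

\begin{lemma}\label{lem:count}
There are $O(n^3(2\varphi)^{n/2})$ pairs consisting of an active line with a special peak set, and a subdivision of its active block into intervals of length at least $2$.
\end{lemma}

\begin{proof}
We first note that there are $O(3^m)$ pairs of binary strings of length $m$ whose occurrences of $01$ are in the same places. Indeed, cut both strings in the middle of each occurrence. A segment of length $c$ between two cuts can be filled in $(c-1)^2$ ways, and an end segment in at most $(c+1)^2$ ways. Since $\sum_{c\ge2}(c-1)^23^{-c}=\frac12<1$, the generating function for the pairs converges at $1/3$.

Now consider an active line with special peak set $S$, whose active block $A$ has length $n-r$. It is determined by $A$ and by the $r$ letters outside $A$. There is a flip $\sigma$ fixing a peak set that differs from $S$ only inside $A$. We have $n^2$ choices for $A$ and $\sigma$.

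The positions moved by $\sigma$ form $(n-1)/2$ mirror pairs, which we order by their distance to the fixed position. The pairs that meet $A$ are consecutive, and there are at most $n-r$ of them. The other $m\ge r-(n+1)/2$ pairs form at most two runs. If $w$ is on the line, then along each run the words $w$ and $\sigma w$ have their occurrences of $01$ in the same places. This leaves $O(3^m)$ choices for these $2m$ letters, and $O(2^{r-2m}3^m)$ choices for the line.

The subdivisions of $A$ are counted by a Fibonacci number, which is $O(\varphi^{n-r})$. So the number of pairs with a given $r$ is
$$O\left(n^2\,2^r\,(3/4)^{\max(0,\,r-n/2)}\,\varphi^{n-r}\right).$$
Since $3/2<\varphi<2$, this expression is largest at $r=n/2$. Summing over $r$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:simple}]
We redraw part of the graph $H$ from the proof of Theorem~\ref{thm:main}, without changing its vertex set. Let $K$ be a piece in $H$ whose peak set $S$ is not special, but has a special parent. Let $A$ be the active block of the parent line of $K$.

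The peak sets that have $S$ as an iterated parent are not special either. In particular they are not symmetric, so together with $S$ they form a tree rooted at $S$, and all their pieces are full. Passing from any of these pieces to its parent changes only letters in $A$. Thus, the words in $K$ and in the pieces that descend from it are exactly those that have their peak set in this tree and agree with $K$ outside $A$. For each $U$ in the tree, those with peak set $U$ form a grid $X_U$, and $X_S=K$.

Draw each $X_U$ as in Lemma~\ref{lem:grid}. Its source reads $10\dots0$ on each block inside $A$, and its sink reads $1\dots10$ on each of them. So if $U'$ is the parent of $U$ in the tree, then the source of $X_U$ covers the source of $X_{U'}$, and the sink of $X_U$ is covered by the sink of $X_{U'}$. Working from the leaves to the root, attach each grid, together with everything already attached to it, along the right boundary of the graph built on its parent. We obtain a bipolar graph with the same source and sink as $K$, and we use it in place of $K$ and its descendants. Doing this for every such $K$ gives another fundamental graph $H'$.

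The vertices of $H'$ outside $M$ are partitioned into the grids $X_U$ and the pieces with special peak sets. Apart from the fewer than $n$ pieces with two peaks, each of these parts is determined by an active line with a special peak set and a subdivision of its active block. By Lemma~\ref{lem:count}, there are $O(n^3(2\varphi)^{n/2})$ parts. A part $X$ contains at least $2|X|-n^3$ edges of $H'$. For grids this follows from Lemma~\ref{lem:grid}, and for pieces it holds because $2|X|\le n^3$.

Let $v$ be the number of vertices of $H'$, and note that $v\ge(2^n-2)/(2n)$. We have shown that $H'$ has at least $2v-O(n^6(2\varphi)^{n/2})$ edges, so by Euler's formula it has $N\ge v-O(n^6(2\varphi)^{n/2})$ bounded faces. The diagram given by Lemma~\ref{lem:curves} has
$$n(2N+1)\ \ge\ 2^n-O\big(n^7(2\varphi)^{n/2}\big)\ =\ 2^n-O(1.8^n)$$
intersection points, because $2\varphi=1+\sqrt5<1.8^2$. Subtracting this from~\eqref{eq:euler} gives $\sum_P(k_P-2)=O(1.8^n)$, which bounds the number of intersection points that are not simple crossings.
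\end{proof}

\section{Final remarks}\label{sec:remarks}

The diagrams in~\cite{GKS,KRSW} are built from a symmetric chain decomposition of the non-constant words, that is, a partition into directed paths each of which goes from some weight $k$ to weight $n-k$. The chains are drawn in the dual graph of the diagram, and they are permuted by the rotation. In general this is incompatible with polar symmetry. For $n=13$, the numbers of chains starting at weights $1,\dots,6$ must be
$$13,\ 65,\ 208,\ 429,\ 572,\ 429.$$
Four of these numbers are odd, so a half-turn that exchanges the poles and permutes the chains would send at least four of them to themselves. Each of these four disjoint arcs would contain a fixed point, and a half-turn has only two.

One may also ask for a mirror line in addition to the two symmetries in Theorem~\ref{thm:main}. Mamakani and Ruskey~\cite{MR1} conjectured that simple symmetric diagrams with $n>3$ have no such line. For convex curves, a short count rules it out.

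\begin{prop}
For any integer $n\ge5$, no Venn diagram of $n$ convex curves is invariant under the reflection in a line.
\end{prop}

\begin{proof}
Suppose that a reflection permutes the curves, with $k\ge n/2$ orbits. It sends $2^k$ regions to themselves, and each of them, being connected, meets the mirror line. In particular, the line passes through the innermost region, so it meets each curve in two points. Two curves in the same orbit meet it in the same points. The line is therefore cut into at most $2k+1$ intervals, two of which lie in the outer region. Hence $2^k\le2k$, which gives $k\le2$ and $n\le4$.
\end{proof}

The diagrams constructed here have $n$ points where all the curves meet. We do not know whether there is a simple symmetric Venn diagram with polar symmetry for every prime $n$, or even for $n=11$.

\end{document}
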